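# A short proof that balanced and repeated subgraph counts force quasirandomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Yue recently determined when subgraph counts across three or more disjoint vertex classes of prescribed sizes force quasirandomness, settling in particular a conjecture of Janson and Sós. We give a short proof of their theorem at full strength. The same argument proves their classification of labelled transversal counts. Beyond the basic facts on graph limits, the main tools are Ramsey's theorem, Jensen's inequality and the fundamental theorem of algebra.

## 1. Introduction

Fix $0<p\le1$ and a simple graph $F$ on $[m]=\{1,\dots,m\}$ with $e\ge1$ edges and degrees $d_1,\dots,d_m$. Fix positive integers $m_1,\dots,m_r$ with sum $m$, and positive reals $\alpha_1,\dots,\alpha_r$ with sum at most $1$. Let $c:[m]\to[r]$ be the nondecreasing map that takes the value $j$ exactly $m_j$ times.

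Let $U_1,\dots,U_r$ be disjoint vertex sets in a graph $G$. The *labelled count* is the number of injective homomorphisms $F\to G$ that send each vertex $i$ into $U_{c(i)}$. The *symmetrized count* is the average of the labelled count over all $m!$ relabellings of $F$.

Throughout, $G$ runs through a sequence of graphs with $n=|V(G)|\to\infty$. The sequence satisfies the *labelled* or *symmetrized condition* if the corresponding count equals
$$p^e\prod_{j=1}^r|U_j|^{m_j}+o(n^m),$$
uniformly over disjoint sets with $|U_j|=\lfloor\alpha_jn\rfloor$. It is *$p$-quasirandom* if every vertex set $U$ spans $p|U|^2/2+o(n^2)$ edges, uniformly in $U$ [CGW]. A condition is *forcing* if it holds exactly for the $p$-quasirandom sequences.

**Theorem** (Wang, Wang and Yue [WWY, Theorems 1.2 and 1.4, Lemma 2.3]).

**(a)** *If $r\ge3$, the symmetrized condition is forcing, unless $p<1$, $e=1$ and $\alpha_j=m_j/m$ for all $j$.*

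**(b)** *If $r=m$, the labelled condition is forcing, unless $p<1$, $F=K_2$ and $\alpha_1=\alpha_2=1/2$.*

*In the excluded cases the condition is not forcing.*

Since $e\ge2$ implies $m\ge3$, the case $r=m$, $\alpha_j=1/m$ gives the balanced-count theorem [WWY, Theorem 1.5], conjectured by Janson and Sós [JS]. Part (b) contains a conjecture of Hatami, Hatami and Li [HHL]. Part (a) does not extend to $r=2$ [WWY, Proposition 1.7].

### Previous work

For $r=m$, Shapira and Yuster [SY] treated complete graphs with unbalanced partitions, and Huang and Lee [HL] treated complete graphs with balanced partitions. Janson and Sós [JS] proved the unbalanced symmetrized case for all $F$, and the balanced case for several families, including regular graphs and stars. Janson [J] developed a general framework for repeated classes.

The only proof of the full theorem that I know is that of [WWY]. It imports three substantial results:

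- Janson's description of the symmetric functions whose restricted integrals vanish [J], proved by representation theory;
- the corresponding description of non-symmetric functions for $r=m$ [HHL];
- the reduction of the balanced case to an algebraic system for two-type graphons [JS, Lemma 6.3].

To these it adds a solution of that system [WWY, Section 3] and a non-divisibility theorem for polynomials [WWY, Section 4].

### What is new

The contribution here is the proof. It uses none of the three imported results and no lemma of [WWY].

1. Testing the counts against the weights $\alpha_j(1+z_jg)$ produces one polynomial in $z$, which we show is linear. This replaces both descriptions of functions, and it treats (a) and (b) together (Steps 2 and 3).
2. One application of Ramsey's theorem gives a pointwise identity for the limit graphon. This replaces the two-type reduction (Step 4).
3. The resulting equations are solved by one use each of the AM–GM and Jensen inequalities, with no boundary cases (Lemma 1).
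4. Non-divisibility follows from the fact that a reducible plane curve has a singular point (Lemma 2). This replaces the analysis of real roots and the first- and second-variation computations of [WWY].

Several ideas come from earlier work. The equations of Lemma 1 appear in [JS, Remark 7.8], and their treatment in [WWY, Lemma 3.1] also rests on the signs of a second and a third derivative. The role of the polynomials $E_k$ below was found by Janson [J], and the statement of Lemma 2 is [WWY, Theorem 4.2]. The descent that ends our proof of it is the known argument for critical points of elementary symmetric polynomials; see [CKSV, Section 5.1], where the result is credited to Meckler–Zaimi and Limaye–Mittal–Pareek. Petrov [P] uses Ramsey's theorem to extend almost-everywhere identities to diagonals, and Step 4 is a simple instance of that idea. The example for the excluded cases is the one in [WWY]. Everything we need from these sources is proved below.

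## 2. Two elementary lemmas

We use the convention $0^0=1$.

**Lemma 1.** *Let $\theta_1,\dots,\theta_m\in[0,1]$ have sum $2$, with $0<\theta_i<1$ for some $i$. Let $a,b,s\ge0$, and put $\varphi(t)=\sum_i t^{1-\theta_i}s^{\theta_i}$. If*
$$\varphi(a)=(m-1)a+b\qquad\text{and}\qquad\varphi(b)=(m-1)b+a,$$
*then $a=b$.*

*Proof.* Suppose that $a<b$. The weighted AM–GM inequality gives $\varphi(a)\le(m-2)a+2s$, so $0<(a+b)/2\le s$. The derivative $\varphi'(t)=\sum_i(1-\theta_i)(s/t)^{\theta_i}$ is decreasing and strictly convex on $(0,\infty)$. Subtracting the two equations and applying Jensen's inequality gives
$$m-2=\frac1{b-a}\int_a^b\varphi'(t)\,dt>\varphi'\Big(\frac{a+b}2\Big)\ge\varphi'(s)=m-2,$$
a contradiction. ∎

Let $\sigma_k$ be the elementary symmetric polynomial of degree $k$. For $z=(z_1,\dots,z_r)$, put
$$E_k(z)=\sigma_k(z_{c(1)},\dots,z_{c(m)}),\qquad L(z)=\alpha_1z_1+\dots+\alpha_rz_r.$$

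**Lemma 2.** *If $r\ge3$ and $2\le k\le m$, then $L$ does not divide $E_k$.*

*Proof.* Setting $z_3=\dots=z_r$ merges these classes and preserves divisibility, so we may assume $r=3$. Suppose that $E_k=LQ$. Then $Q$ is homogeneous of positive degree, so it vanishes at some point $w\ne0$ of the plane $\{L=0\}\subset\mathbb C^3$. At $w$ we have
$$\nabla E_k=Q\,\nabla L+L\,\nabla Q=0.$$
Since $L(w)=0$, at least two coordinates of $w$ are nonzero, say $w_1$ and $w_2$.

We claim that $k<m_1+m_2$. Otherwise, the lowest nonzero coefficient of $E_k$, as a polynomial in $z_3$, is a constant multiple of $z_1^{m_1}z_2^{m_2}$. But $E_k=LQ$ makes this coefficient divisible by $\alpha_1z_1+\alpha_2z_2$, which is impossible.

Let $y=(y_1,\dots,y_q)$ be the list $w_{c(1)},\dots,w_{c(m)}$ with its zeros deleted, so that $q\ge m_1+m_2>k$. If $y_i$ comes from class $j$, then $m_j\,\partial_i\sigma_k(y)=\partial_jE_k(w)=0$. Thus $\nabla\sigma_k(y)=0$. For $2\le l\le k$, the identities
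$$(q-l+1)\,\sigma_{l-1}=\sum_{i=1}^q\partial_i\sigma_l,\qquad y_i\,\partial_i\sigma_{l-1}=\sigma_{l-1}-\partial_i\sigma_l$$
show that $\nabla\sigma_l(y)=0$ implies first $\sigma_{l-1}(y)=0$ and then $\nabla\sigma_{l-1}(y)=0$. Descending, we reach $\nabla\sigma_1(y)=0$. But $\nabla\sigma_1=(1,\dots,1)$. ∎

## 3. Graph limits

All functions are bounded and Borel, and integrals are over the appropriate unit cube. A *graphon* is a symmetric function $W:[0,1]^2\to[0,1]$. The *cut norm* of a function $H$ on $[0,1]^2$ is
$$\|H\|_\square=\sup_{u,v:[0,1]\to[0,1]}\Big|\int H(x,y)u(x)v(y)\Big|.$$
Given $G$, partition $[0,1]$ into measurable cells $I_v$, $v\in V(G)$, each of measure $1/n$. Let $W_G$ equal $1$ on $I_u\times I_v$ if $uv$ is an edge, and $0$ otherwise. We use two standard facts [LS, Lo].

- The sequence is $p$-quasirandom if and only if $\|W_G-p\|_\square\to0$. This norm does not depend on the choice of cells.
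- (Compactness.) Every graph sequence has a subsequence along which, for a suitable choice of cells, $\|W_G-W\|_\square\to0$ for some graphon $W$.

Put
$$\Psi_W(x_1,\dots,x_m)=\prod_{ij\in E(F)}W(x_i,x_j),$$
and let $\Phi_W$ be the average of $\Psi_W$ over all permutations of its arguments. In case (a), let $K_W=\Phi_W$ and let "count" mean the symmetrized count. In case (b), let $K_W=\Psi_W$ and let "count" mean the labelled count.

For functions $u_1,\dots,u_r\ge0$ on $[0,1]$ with $\sum_ju_j\le1$, define
$$T(W,u)=\int K_W(x_1,\dots,x_m)\prod_{i=1}^mu_{c(i)}(x_i).$$
Replacing $W$ by $W'$ one edge at a time gives the usual counting inequality
$$|T(W,u)-T(W',u)|\le e\,\|W-W'\|_\square.\tag{1}$$

Now place each vertex $v$ of $G$ independently in $U_j$ with probability $n\int_{I_v}u_j$, and in no class with the remaining probability. Only $O(n^{m-1})$ maps $[m]\to V(G)$ are not injective, so
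$$\mathbb E(\text{count})=n^m\,T(W_G,u)+O(n^{m-1}).\tag{2}$$

Deterministic classes are the special case in which each $u_j$ is the indicator of a union of cells. Hence (2), together with (1) for $W_G$ and the constant $p$, shows that every $p$-quasirandom sequence satisfies the condition.

## 4. Proof of the theorem

Suppose that a sequence satisfies the condition in (a) or (b) but is not $p$-quasirandom. After passing to a subsequence, $\|W_G-W\|_\square\to0$ for a graphon $W$ that is not almost everywhere equal to $p$. Steps 1–5 show that we are in an excluded case. Write $\Phi=\Phi_W$ and $f=K_W-p^e$.

### Step 1. Fractional classes

*If $u_j\ge0$, $\sum_ju_j\le1$ and $\int u_j=\alpha_j$ for all $j$, then*
$$\int f\prod_{i=1}^mu_{c(i)}(x_i)=0.\tag{3}$$

In the random placement above, $|U_j|$ has mean $\alpha_jn$ and variance at most $n$. So we can make every class have size exactly $\lfloor\alpha_jn\rfloor$ by moving an expected number of $O(\sqrt n)$ vertices. Each move changes the count by $O(n^{m-1})$. The hypothesis therefore gives
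$$\mathbb E(\text{count})=n^mp^e\prod_j\alpha_j^{m_j}+o(n^m).$$
By (1) and (2), $T(W,u)=p^e\prod_j\alpha_j^{m_j}$, which is (3).

### Step 2. A linear polynomial

For a function $g$ on $[0,1]$ with $\int g=0$, define the polynomial
$$P_g(z)=\int f\prod_{i=1}^m\big(1+z_{c(i)}\,g(x_i)\big).$$
*Then $P_g$ is a constant multiple of $L$. If $\sum_j\alpha_j<1$, then $P_g=0$.*

For $z\in\mathbb R^r$ near $0$, the functions $u_j=\alpha_j(1+z_jg)$ are nonnegative and have integrals $\alpha_j$. Their sum is $\sum_j\alpha_j+L(z)g$. If $\sum_j\alpha_j<1$, then (3) applies for all small $z$, so $P_g=0$. In any case, (3) applies for all small $z$ with $L(z)=0$, so $L$ divides $P_g$.

In case (b), $P_g$ has degree at most one in each variable, and $L$ has degree exactly one in each variable. So the quotient is constant.

In case (a), $f$ is symmetric, and expanding the product gives
$$P_g=\sum_{k=0}^m\gamma_kE_k,\qquad\gamma_k=\int f\cdot g(x_1)\cdots g(x_k).$$
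Since $L$ is homogeneous, it divides each homogeneous part $\gamma_kE_k$. By Lemma 2, $\gamma_k=0$ for $k\ge2$. So again the quotient is constant.

### Step 3. The kernel $\Phi$ is additive

*There is a function $h$ with $\int h=p^e$ such that*
$$\Phi(x_1,\dots,x_m)=\frac{h(x_1)+\dots+h(x_m)}m\quad\text{almost everywhere.}\tag{4}$$

The product $\prod_i(1+tg(x_i))$ is symmetric in $x_1,\dots,x_m$, so in both cases
$$P_g(t,\dots,t)=\int(\Phi-p^e)\prod_i\big(1+tg(x_i)\big).$$
By Step 2, this is a constant multiple of $t$. Thus its constant term $\int(\Phi-p^e)$ vanishes, and its value at $t=1$ equals its coefficient of $t$. That is,
$$\int(\Phi-p^e)\prod_i\big(1+g(x_i)\big)=\int h_0\,g,$$
where
$$h_0(x)=m\int\big(\Phi(x,x_2,\dots,x_m)-p^e\big)\,dx_2\cdots dx_m.$$
Note that $\int h_0=0$ and that $h_0$ does not depend on $g$.

Put $h=p^e+h_0$, and let $D$ be the left side of (4) minus the right side. If $\int\rho=1$, then taking $g=\rho-1$ gives
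$$\int D\prod_i\rho(x_i)=\int h_0\,(\rho-1)-\int h_0\,\rho=0.$$
By scaling, the left side vanishes for every $\rho\ge0$. Take $\rho=\sum_it_i\mathbf 1_{B_i}$, with $t_i\ge0$ and arbitrary Borel sets $B_1,\dots,B_m$. Since $D$ is symmetric, the coefficient of $t_1\cdots t_m$ is $m!\int_{B_1\times\dots\times B_m}D$. All these integrals therefore vanish, so $D=0$ almost everywhere.

### Step 4. A pointwise identity

*For almost every $(x,y)$, we have $h(x)\ge0$ and*
$$\sum_{i=1}^mh(x)^{1-d_i/e}\,W(x,y)^{d_i}=(m-1)h(x)+h(y).\tag{5}$$

Formally, this follows from (4) at the points $(x,\dots,x)$ and $(x,\dots,x,y)$. Since (4) may fail on diagonals, we approximate these points.

By Fubini's theorem, almost every $y$ has the property that (4) holds at $(x_1,\dots,x_{m-1},y)$ for almost all $x_1,\dots,x_{m-1}$. Fix such a $y$. For almost every $x$, the set
$$B_\varepsilon=\{x':\ |h(x')-h(x)|<\varepsilon,\ \ |W(x',y)-W(x,y)|<\varepsilon\}$$
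has positive measure for every $\varepsilon>0$. This is because the random vector $(h(\cdot),W(\cdot,y))$ lies almost surely in the support of its distribution. Fix such an $x$, and fix $\varepsilon>0$.

Choose $x_1,x_2,\dots$ independently and uniformly from $B_\varepsilon$. Almost surely, (4) holds at every $m$-tuple of these points with distinct indices, and at every such $(m-1)$-tuple followed by $y$. Colour the pair $\{i,j\}$ by $\lfloor W(x_i,x_j)/\varepsilon\rfloor$. By Ramsey's theorem, there are $m$ of the points, renamed $x_1,\dots,x_m$, and a number $\tau\in[0,1]$ such that $|W(x_i,x_j)-\tau|\le\varepsilon$ for all distinct $i,j\le m$.

Apply (4) at $(x_1,\dots,x_m)$ and at $(x_1,\dots,x_{m-1},y)$. In the second case, the average defining $\Phi$ places $y$ on each vertex of $F$ equally often. We obtain
$$\tau^e=h(x)+O(\varepsilon),\qquad\sum_{i=1}^m\tau^{e-d_i}W(x,y)^{d_i}=(m-1)h(x)+h(y)+O(\varepsilon),$$
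with implied constants depending only on $F$. Let $\varepsilon\to0$ along a sequence for which $\tau$ converges. The first equation shows that $h(x)\ge0$ and that $\tau\to h(x)^{1/e}$. The second then becomes (5).

### Step 5. Conclusion

**Suppose that $e\ge2$.** The numbers $\theta_i=d_i/e$ lie in $[0,1]$ and have sum $2$. A vertex that lies in one edge but not in another has $0<\theta_i<1$. Use (5) at $(x,y)$ and at $(y,x)$, and apply Lemma 1 with
$$a=h(x),\qquad b=h(y),\qquad s=W(x,y)^e.$$
This gives $h(x)=h(y)$ for almost every $(x,y)$, so $h=p^e$ almost everywhere. Now (5) reads
$$\sum_i\big(W(x,y)/p\big)^{d_i}=m.$$
The left side is strictly increasing in $W(x,y)$, so $W=p$ almost everywhere. This is a contradiction.

**Hence $e=1$.** Put $g=h-p$, so that $\int g=0$. Then (5) reads
$$W(x,y)=p+\tfrac12\big(g(x)+g(y)\big).$$
Since $W$ is not almost everywhere $p$, we have $\int g^2>0$. We also have $p<1$, because $\int W=p$ and $W\le1$.

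In case (a), $f=\frac1m\sum_ig(x_i)$. In case (b), $f=\frac12(g(x_k)+g(x_l))$, where $kl$ is the edge of $F$. Therefore $P_g=\big(\int g^2\big)\,\ell$, where
$$\ell(z)=\sum_j\frac{m_j}m\,z_j\quad\text{in case (a)},\qquad\ell(z)=\frac{z_k+z_l}2\quad\text{in case (b)}.$$
Since $P_g\ne0$, Step 2 shows that $\sum_j\alpha_j=1$ and that $L$ is proportional to $\ell$. Both forms have coefficient sum $1$, so $L=\ell$.

In case (a), this says that $\alpha_j=m_j/m$ for all $j$. In case (b), since every $\alpha_j$ is positive, it says that $m=2$ and $\alpha_1=\alpha_2=1/2$. These are exactly the excluded cases.

### The excluded cases are not forcing

Let $p<1$, $e=1$ and $\alpha_j=m_j/m$, with $r$ arbitrary. It suffices to treat the symmetrized condition, since for $K_2$ the two counts agree.

Choose $\eta$ with $0<2\eta<\min(p,1-p)$. For $v\in[n]$ and $A\subseteq[n]$, put $\chi(v)=(-1)^v$ and $\chi(A)=\sum_{v\in A}\chi(v)$. Join distinct $u,v\in[n]$ independently with probability $p+\eta(\chi(u)+\chi(v))$. By Hoeffding's inequality and a union bound over the $4^n$ pairs $(A,B)$, there are outcomes in which the number of ordered adjacent pairs in $A\times B$ is
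$$p|A||B|+\eta\big(\chi(A)|B|+|A|\chi(B)\big)+o(n^2),$$
uniformly in $A,B\subseteq[n]$. The even vertices span edge density $p+2\eta+o(1)$, so this sequence is not $p$-quasirandom.

Let $U_1,\dots,U_r$ be disjoint classes of the prescribed sizes. Under a random relabelling of $F$, each end of its edge is assigned to $U_j$ with probability $m_j/m=|U_j|/n+O(1/n)$. So the symmetrized count, divided by $\prod_j|U_j|^{m_j}$, equals
$$p+2\eta\sum_j\frac{m_j}m\cdot\frac{\chi(U_j)}{|U_j|}+o(1)=p+\frac{2\eta}n\,\chi(U_1\cup\dots\cup U_r)+o(1).$$
This is $p+o(1)$, because the classes cover all but at most $r$ vertices. Thus the condition holds, and the theorem is proved. ∎

## References

[CGW] F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random graphs, *Combinatorica* 9 (1989), 345–362.

[CKSV] P. Chatterjee, M. Kumar, A. She and B. L. Volk, A quadratic lower bound for algebraic branching programs and formulas, arXiv:1911.11793.

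[HHL] H. Hatami, P. Hatami and Y. Li, A characterization of functions with vanishing averages over products of disjoint sets, *European J. Combin.* 56 (2016); arXiv:1411.2314.

[HL] H. Huang and C. Lee, Quasi-randomness of graph balanced cut properties, *Random Structures Algorithms* 41 (2012); arXiv:1009.2307.

[J] S. Janson, Quasi-random graphs, subgraph counts and graph limits, again, arXiv:2606.20186 (2026).

[JS] S. Janson and V. T. Sós, More on quasi-random graphs, subgraph counts and graph limits, *European J. Combin.* 46 (2015); arXiv:1405.6808.

[Lo] L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.

[LS] L. Lovász and B. Szegedy, Szemerédi's lemma for the analyst, *Geom. Funct. Anal.* 17 (2007), 252–270.

[P] F. Petrov, General removal lemma, arXiv:1309.3795.

[SY] A. Shapira and R. Yuster, The quasi-randomness of hypergraph cut properties, *Random Structures Algorithms* 40 (2012).

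[WWY] G. Wang, L. Wang and J. Yue, Quasirandomness from balanced and repeated subgraph counts, arXiv:2610.28124 (2026).
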